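\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\opn}[1]{\lVert #1\rVert_{L^1\to L^\infty}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

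\begin{document}

\title[Sharp Dispersion Estimates]{Sharp Dispersion Estimates for Spherical Schr\"odinger Equations without Threshold Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $|t|^{-1/2}$ dispersion estimate for radial Schr\"odinger operators with critical angular momentum $l=-\frac12$ whenever $|q(x)|\le \frac{1}{4x^2}$ up to a term with finite first moment. A resonance at zero is allowed, the boundary condition is arbitrary, and the constant $\frac14$ is optimal. For $l>-\frac12$ and $xq\in L^1$ we determine exactly when the estimate holds and find the decay rate when it fails. Both results come from a necessary and sufficient condition for dispersion, valid for all half-line potentials of inverse square size.
\end{abstract}

\maketitle

\section{Introduction}

Separation of variables for a spherically symmetric potential leads to the equation
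\be\label{Schr}
\I\dot\Psi(t,x)=H\Psi(t,x),\quad H:=-\frac{d^2}{dx^2}+V(x),\quad V(x)=\frac{l(l+1)}{x^2}+q(x),
\ee
for $(t,x)\in\R\times\R_+$, where $l\ge-\frac12$ and $q$ is real and locally integrable on $\R_+=(0,\infty)$. We write $\tau$ for the differential expression, $H$ for a self-adjoint realization of it in $L^2(\R_+)$, and $P_c=P_c(H)$ for the projection onto the continuous subspace. Our subject is the dispersion estimate
\be\label{full}
\opn{\E^{-\I tH}P_c}\le C|t|^{-1/2},\qquad t\ne0 .
\ee

For the critical value $l=-\frac12$ and the Friedrichs boundary condition, Holzleitner, Kostenko and Teschl \cite[Theorem 1.1]{HKT2} obtained this decay as $t\to\infty$, provided that
\[
\int_0^1|q(x)|dx+\int_1^\infty x\log^2(1+x)|q(x)|dx<\infty
\]
and that there is no resonance at $0$. They left the resonant case open. Our first result removes the spectral assumption and the logarithms, and it admits perturbations as large as the centrifugal term itself.

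\begin{theorem}\label{thm:crit}
Let $l=-\frac12$. Assume that $\int_0^\infty x|q(x)|dx<\infty$ or, more generally, that
\be\label{eq:Q}
Q:=\int_0^\infty x\Big(|q(x)|-\frac1{4x^2}\Big)_+dx<\infty .
\ee
Then \eqref{full} holds for every self-adjoint realization $H$, and $C$ depends only on $Q$.

If $\int_0^\infty x(1+|\log x|)|q(x)|dx<\infty$ and $H$ is the Friedrichs realization, then moreover
\be\label{eq:2d}
\big|[\E^{-\I tH}P_c](x,y)\big|\le C_q\min\big(|t|^{-1/2},\sqrt{xy}\,|t|^{-1}\big),\qquad t\neq0.
\ee
\end{theorem}

The constant $\frac14$ in \eqref{eq:Q} cannot be increased, and the power of the logarithm required for \eqref{eq:2d} cannot be lowered (Examples \ref{ex:1} and \ref{ex:2}).

We call a solution of $\tau u=zu$ \emph{regular} if it is nontrivial, square integrable near $0$, and satisfies the boundary condition of $H$ at $0$, if there is one. By $\phi_0$ we always denote a real regular solution for $z=0$. For $l>-\frac12$ we say that zero is \emph{exceptional} if $\phi_0(x)=\OO(x^{-l})$ as $x\to\infty$. This means a resonance if $l\le\frac12$ and an eigenvalue if $l>\frac12$.

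\begin{theorem}\label{thm:all}
Let $l>-\frac12$ and $\int_0^\infty x|q(x)|dx<\infty$, and let $H$ be the Friedrichs realization. Then \eqref{full} holds unless $0<l<1$ and zero is exceptional. In that case \eqref{full} fails. Instead, as $t\to\infty$,
\be\label{eq:rate}
\opn{\E^{-\I tH}P_c}=\OO(\omega_l(t)),\qquad
\omega_l(t):=\begin{cases}t^{-|l-\frac12|},& l\ne\frac12,\\ 1/\log t,& l=\frac12,\end{cases}
\ee
and $\OO$ cannot be replaced by $o$.
\end{theorem}

Behind both theorems is a criterion which does not refer to $l$ at all. It applies to every real potential with
\be\label{eq:M}
M:=\sup_{r>0}\ r\int_r^\infty|V(x)|dx<\infty ,
\ee
a class which contains all potentials considered above. Let $H^D$ be the realization of $\tau$ in $L^2(0,1)$ with the boundary condition of $H$ at $0$ and the Dirichlet condition at $1$. For $k>0$ let $\psi(k,x)$ be the real regular solution for $z=k^2$, normalized by $\psi^2+k^{-2}\psi'^2\to1$ as $x\to\infty$. Finally, set
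\[
\Pi_\lam:=\id_{[-\lam^2,\lam^2]}(H)P_c,\qquad \Theta(\lam):=\opn{\Pi_\lam},
\]
and call a positive function $g$ \emph{almost increasing} if $g(x)\le Cg(y)$ for all $x\le y$.

\begin{theorem}\label{thm:char}
Assume \eqref{eq:M} and let $H$ be any self-adjoint realization. The following are equivalent:
\begin{itemize}
\item[(i)] the dispersion estimate \eqref{full} holds;
\item[(ii)] $\Theta(\lam)\le A\lam$ for some $A>0$ and all $\lam>0$.
\end{itemize}
If $H^D$ has purely discrete spectrum, they are also equivalent to each of
\begin{itemize}
\item[(iii)] $\opn{\E^{-tH}P_c}\le Ct^{-1/2}$ for all $t>0$;
\item[(iv)] $\sup_{k,x>0}|\psi(k,x)|<\infty$.
\end{itemize}
If in addition $H$ has finitely many negative eigenvalues and $0$ is not an eigenvalue, they are also equivalent to
\begin{itemize}
\item[(v)] $|\phi_0(x)|+x|\phi_0'(x)|$ is almost increasing on $\R_+$.
\end{itemize}
\end{theorem}

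Inverse square decay is the limit for such a result: (ii) no longer implies (i) once $x^2V(x)$ is allowed to be unbounded, however slowly it grows (Example \ref{ex:3}).

Let us compare these statements with earlier work. The case $l=0$ of Theorem \ref{thm:all} is due to Weder \cite{wed}. For $q\equiv0$, the estimates \eqref{full} and \eqref{eq:2d} follow from the explicit kernel used by Kova\v{r}\'ik and Truc \cite{kotr}, and other boundary conditions are treated in \cite{HKT}. For $l>-\frac12$, Kostenko, Teschl and Toloza \cite{ktt} proved $|t|^{-1/2}$ decay when $q\in L^1(0,1)$, $x^{\max(2,l+1)}q\in L^1(1,\infty)$ and zero is not exceptional. The slowing of local decay by threshold states, which \eqref{eq:rate} reflects, is known from expansions in weighted $L^2$ spaces; see Wang \cite{wang}.

Inequality \eqref{eq:2d} contains the $|t|^{-1}$ estimate for $-\Delta+q(|x|)$ on radial functions in $\R^2$. Without symmetry that estimate is due to Schlag \cite{schlag} if zero is regular and to Erdo\u{g}an and Green \cite{EG} for an s-wave resonance. They assume pointwise decay of order greater than $3$ and $4$, respectively; see \cite{CMY} for recent results on the wave operators. For the whole line we refer to \cite{EKMT,GS}, to \cite{SSS} for smooth potentials with inverse square asymptotics, and to \cite{HT} for smooth attractive potentials of slower decay, which lie outside \eqref{eq:M}.

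The use of Wiener algebras is taken from \cite{EKMT,GS,HKT2,ktt}, and comparison with zero energy solutions for small $kx$ is used in \cite{SSS}. In contrast to \cite{HKT2,ktt}, we never need regularity of the Jost function at $k=0$. Each dyadic interval of momenta is rescaled to $[\frac12,2]$, which leaves \eqref{eq:M} unchanged, and there we prove a uniform bound in a \emph{weighted} Wiener algebra. At most twelve intervals are close to a stationary point, and the weight makes the others summable. The main step is Lemma \ref{lem:inner}, which converts an averaged bound on $\psi$ into analyticity in the energy with uniform constants.

Section \ref{sec:sol} contains the estimates for solutions. In Section \ref{sec:disp} we prove the three theorems and give the examples. The facts on Wiener algebras and oscillatory integrals are collected in Appendix \ref{sec:app}.

\section{Properties of solutions}\label{sec:sol}

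From now on we assume \eqref{eq:M}. We use standard Weyl theory as in \cite[Chap.~9]{tschroe}, and we write
\[
W(g,h)=gh'-g'h,\qquad \rho_g(x)=\big(|g(x)|^2+x^2|g'(x)|^2\big)^{1/2},
\]
so that $x|W(g,h)|\le\rho_g\rho_h$. The notation $a\asymp b$ means $C^{-1}b\le a\le Cb$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{The regular solution}

Since $V$ is integrable near $\infty$, this endpoint is limit point, there are no positive eigenvalues, and $\sigma_{\rm ess}(H)=\sigma_{\rm ess}(H^D)\cup[0,\infty)$. We shall work under the hypothesis
\be\label{hyp}
\sigma_{\rm ess}(H^D)\cap(0,\infty)=\emptyset\quad\text{and}\quad P_c=\id_{(0,\infty)}(H).
\ee
It does not depend on the choice of the endpoint $1$ in the definition of $H^D$.

\begin{lemma}\label{lem:hyp}
If $H^D$ has purely discrete spectrum, or if $\Theta(\lam)<\infty$ for all $\lam$, then \eqref{hyp} holds.
\end{lemma}

\begin{proof}
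The first case is clear. In the second, $\Pi_\lam$ is bounded from $L^2$ to $L^\infty$, so $\id_{(0,2)}\Pi_\lam$ is Hilbert--Schmidt. Recall that a singular Weyl sequence tends to zero in $C^1$ on compact intervals away from $0$, and hence may be cut off smoothly there.

If $0<E\in\sigma_{\rm ess}(H^D)$, we thus obtain a singular Weyl sequence $g_n$ for $H$ at $E$ which is supported in $(0,1)$. For $\lam^2=2E$ we have $g_n-\Pi_\lam g_n\to0$, whereas $\id_{(0,2)}\Pi_\lam g_n\to0$ by compactness. This is impossible.

If $P_c\id_{(-\infty,0)}(H)\ne0$, there is a singular Weyl sequence at some $E<0$ in the range of some $\Pi_\lam$. It tends to zero in $L^2(0,2)$. Hence $E$ belongs to the essential spectrum of the Dirichlet realization on $(1,\infty)$, which is $[0,\infty)$. This is again impossible.
\end{proof}

Assume \eqref{hyp}. The Weyl solution of $H^D$ is a meromorphic $L^2(0,1)$-valued function of $z\in\C\setminus(-\infty,0]$. Multiplying it by a real analytic function with simple zeros at its poles, we get a regular solution $\phi(z,\cdot)$ which is analytic in this domain and real for $z>0$ (cf.\ \cite{kst}). For given $z$, regular solutions are unique up to a factor. They satisfy
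\be\label{eq:lagr}
W(\phi(z,\cdot),\phi(z',\cdot))(x)=(z-z')\int_0^x\phi(z,y)\phi(z',y)dy.
\ee

\subsection{The Jost solution and the Jost function}

For $\im k\ge0$, $k\ne0$, the Jost solution is $f(k,x)=\E^{\I kx}h(k,x)$, where
\be\label{eq:volt}
h(k,x)=1+\int_x^\infty\frac{\E^{2\I k(y-x)}-1}{2\I k}V(y)h(k,y)dy .
\ee
The algebras $\cW_\sigma$ and their norms $\|\cdot\|_{\cW_\sigma}$ are defined in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:jost}
Let $0<\sigma<1$ and $x\ge1$. On $\frac14\le k\le4$ the functions $\E^{-\I kx}f(k,x)$ and $\E^{-\I kx}f'(k,x)$ coincide with elements of $\cW_\sigma$ of norm at most $C(M,\sigma)$.
\end{lemma}

\begin{proof}
Multiply the kernel in \eqref{eq:volt} by a fixed $\zeta(k)\in C_c^\infty(\R_+)$ which equals $1$ on $[\frac14,4]$. For $1\le x\le y$ the new kernel has $\cW_\sigma$ norm at most $Cy^\sigma|V(y)|$, and \eqref{eq:M} gives $\int_1^\infty y^\sigma|V(y)|dy\le M/(1-\sigma)$. Successive iteration therefore converges in $\cW_\sigma$, to a limit of norm at most $\exp(CM/(1-\sigma))$. For the derivative, multiply the identity
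\[
\E^{-\I kx}f'(k,x)=\I kh(k,x)-\int_x^\infty\E^{2\I k(y-x)}V(y)h(k,y)dy
\]
by $\zeta(k)$ and use the same bounds.
\end{proof}

Assume \eqref{hyp} and let $f(k):=W(f(k,\cdot),\phi(k^2,\cdot))$ be the Jost function. For $k>0$ it does not vanish, and
\be\label{eq:phif}
\phi(k^2,x)=\frac{\overline{f(k)}f(k,x)-f(k)\overline{f(k,x)}}{2\I k},\qquad
\psi(k,x)=\frac{k\,\phi(k^2,x)}{|f(k)|}.
\ee
Up to the irrelevant sign of $\psi$, these formulas hold for every real normalization of $\phi$. The Green's function $\phi(k^2,x)f(k,y)/f(k)$, $x\le y$, is continuous up to $k>0$, where its imaginary part equals $\psi(k,x)\psi(k,y)/k$. Stone's formula gives
\be\label{eq:spec}
[g(H)](x,y)=\frac2\pi\int_0^\infty g(k^2)\psi(k,x)\psi(k,y)dk
\ee
for bounded Borel functions $g$ with compact support in $\R_+$. By the Cauchy--Schwarz inequality and monotone convergence,
\be\label{eq:Theta}
\Theta(\lam)=\sup_{x>0}\frac2\pi\int_0^\lam\psi(k,x)^2dk .
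\ee
If this is finite, \eqref{eq:spec} extends to bounded $g$ vanishing outside $(0,\lam^2]$.

The logarithmic derivative of $\psi^2+k^{-2}\psi'^2$ is bounded in modulus by $|V|/k$. Hence
\be\label{eq:outer}
\E^{-M/(kx)}\le\psi(k,x)^2+k^{-2}\psi'(k,x)^2\le\E^{M/(kx)} .
\ee

\subsection{The region $kx\le1$}

In this subsection we assume \eqref{hyp} and set
\be\label{eq:N}
N:=\sup_{k>0}\ k\int_0^{1/k}\psi(k,x)^2dx,\qquad
a_\lam(x)^2:=\begin{cases}\frac1\lam\int_{\lam/4}^{4\lam}\psi(k,x)^2dk,&\lam x<1,\\ 1,&\lam x\ge1,\end{cases}
\ee
with $a_\lam\ge0$. A dilation transforms $\lam^{-2}H$ into a realization with potential $\lam^{-2}V(x/\lam)$ and normalized solutions $\psi(\lam k,x/\lam)$. This \emph{rescaling} preserves \eqref{hyp}, $M$, $N$ and $\sup_\mu\Theta(\mu)/\mu$, and it turns $a_\lam(x)$ into $a_1(\lam x)$.

\begin{lemma}\label{lem:N}
If $\Theta(\lam)\le A\lam$ for all $\lam>0$, then $N\le C(M,A)$.
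\end{lemma}

\begin{proof}
By rescaling it suffices to consider $k=1$. Let $\eta$ be smooth, with $\eta=1$ on $(0,1]$ and $\eta=0$ on $[2,\infty)$. Then $g=\eta\psi(1,\cdot)$ lies in the domain of $H$, and \eqref{eq:outer} yields
\[
\|g-\Pi_2g\|\le\|(H-1)g\|\le C(M).
\]
Moreover, $\|\Pi_2g\|_\infty\le\sqrt{2A}\|g\|$. With $\eps=\min(1,\frac1{8A})$, and using \eqref{eq:outer} again, we get
\[
\|g\|\le\|g\|_{L^2(\eps,2)}+\|g-\Pi_2g\|+\sqrt{2A\eps}\,\|g\|\le C(M,A)+\tfrac12\|g\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inner}
Suppose $N<\infty$. There are $\delta\in(0,\frac18]$ and $C$, depending only on $M$ and $N$, with the following property. For each $E_0\in[\frac14,4]$ there is a regular solution $u(z,x)$, analytic in the disc $D=\{|z-E_0|<\delta\}$ and real for real $z$, such that
\be\label{eq:upsi}
u(k^2,\cdot)=c(k)\psi(k,\cdot),\quad C^{-1}\le|c(k)|\le C,\qquad k>0,\ k^2\in D,
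\ee
and such that for $|z-E_0|\le\delta/4$ and $0<x<1$
\be\label{eq:uest}
|u(z,1)|+|u'(z,1)|\le C,\qquad |u(z,x)|\le Ca_1(x).
\ee
\end{lemma}

\begin{proof}
We shall use the following form of Harnack's inequality. If $g\colon D\to\C\setminus(-\infty,0]$ is analytic and $g(E_0)>0$, then $\sqrt g$ has positive real part, and therefore
\be\label{eq:harnack}
\tfrac19g(E_0)\le|g(z)|\le9g(E_0),\qquad|z-E_0|\le\delta/2 .
\ee

{\em Step (i): Construction of $u$.} For $E>0$ write $\phi(E,1)=R\cos\vartheta$ and $\phi'(E,1)=-R\sin\vartheta$ with smooth $R(E)>0$ and $\vartheta(E)$. By \eqref{eq:lagr}, \eqref{eq:outer} and \eqref{eq:N},
\[
0<\frac{d\vartheta}{dE}=\frac{\int_0^1\psi(k,x)^2dx}{\psi(k,1)^2+\psi'(k,1)^2}\le L,\qquad E=k^2\in[\tfrac18,5],
\]
where $L=L(M,N)$. Put $\delta=\min(\frac18,\frac\pi{4L})$, $I=D\cap\R$, $\vartheta_0=\vartheta(E_0)$, and
\[
\Gamma_0g=g(1)\cos\vartheta_0-g'(1)\sin\vartheta_0,\qquad
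\Gamma_1g=-g(1)\sin\vartheta_0-g'(1)\cos\vartheta_0 .
\]
On $I$ we have $\Gamma_0\phi=R\cos(\vartheta-\vartheta_0)\ne0$, and by self-adjointness $\Gamma_0\phi$ has no nonreal zeros. So $u=\phi/\Gamma_0\phi$ is analytic in $D$.

The function $m=\Gamma_1u$ equals $\tan(\vartheta-\vartheta_0)\in[-1,1]$ on $I$. Hence $u(E,1)^2+u'(E,1)^2=1+m(E)^2\in[1,2]$ there, and \eqref{eq:upsi} follows from \eqref{eq:outer}. By \eqref{eq:lagr} we have $\im m(z)=\im z\int_0^1|u|^2dx$. Thus \eqref{eq:harnack} applies to $m+2$, which gives the first bound in \eqref{eq:uest}.

{\em Step (ii): A factorization.} Fix $x\in(0,1)$. Let $v(z,\cdot)$ solve $\tau v=zv$ with $\Gamma_0v=0$ and $\Gamma_1v=1$. Since $W(v,u)=1$, the product $G(z)=u(z,x)v(z,x)$ is the diagonal of the Green's function on $(0,1)$ for the boundary condition $\Gamma_0g=0$. In particular, $\im G(z)/\im z>0$ on $D\setminus I$. It follows that $G'>0$ on $I$, so $G$ has at most one zero $E_1$ in $D$, and this zero is real and simple. We write
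\be\label{eq:fact}
u(z,x)=\frac{p(z)g(z)}{b(z)}
\ee
with the following choices.
\begin{itemize}
\item If $G$ has no zero, let $p=1$, $g=\pm G$ and $b=\pm v(\cdot,x)$, with the sign of $G(E_0)$.
\item If $u(E_1,x)=0$, let $p=z-E_1$, $g=G/(z-E_1)$ and $b=v(\cdot,x)$.
\item If $v(E_1,x)=0$, let $p=1$, $g=G/(z-E_1)$ and $b=v(\cdot,x)/(z-E_1)$.
\end{itemize}
In each case $g$ is positive on $I$ and omits $(-\infty,0]$ on $D$, so \eqref{eq:harnack} applies to it.

The function $b$ is real entire, of order at most $\frac12$, and has no zeros in $I$. Its zeros $e_j$ are eigenvalues of a regular self-adjoint problem on $(x,1)$ and hence real. By Hadamard's theorem $b(z)=b(E_0)\prod_j\frac{e_j-z}{e_j-E_0}$. Consequently $|b(z)|\ge|b(\re z)|$, and $\log|b|$ is concave on $I$.

{\em Step (iii): The bound at $x$.} Let $|z-E_0|\le\delta/4$. By concavity we have $|b|\le|b(\re z)|\le|b(z)|$ on one of the two intervals of length $\delta/4$ with endpoint $\re z$. Call this interval $J$. By \eqref{eq:harnack}, $|g(z)|\le81g(E)$ for $E\in J$. Also $|p(z)|^2\le C\delta^{-1}\int_Jp^2dE$, because $|z-E_1|\le2\delta$ and $\int_J(E-E_1)^2dE\ge|J|^3/12$. Thus \eqref{eq:fact} gives
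\[
|u(z,x)|^2\le\frac C\delta\int_Ju(E,x)^2dE
\]
with an absolute constant. By \eqref{eq:upsi} the right-hand side is at most $C(M,N)a_1(x)^2$.
\end{proof}

\subsection{High and low energy behavior of the regular solution}

We now estimate $\psi$ in terms of zero energy data. In this subsection we only assume \eqref{eq:M} and the existence of $\phi_0$. Set
\[
\rho:=\rho_{\phi_0},\quad n(x):=\int_0^x\phi_0(y)^2dy,\quad w(x):=\frac{x\,n(x)}{\rho(x)},\quad \gamma(k):=\frac1{k^2w(1/k)} .
\]
Let $S(\cdot,y)$ be the solution of $\tau S=0$ with $S(y,y)=0$ and $\partial_xS(y,y)=1$.

\begin{lemma}\label{lem:zero}
With constants depending only on $M$, we have $\rho(y)\asymp\rho(x)$ for $x\le y\le2x$,
\be\label{eq:doub}
x\rho(x)^2\le C\int_{x/2}^x\phi_0(y)^2dy,\qquad n(2x)\asymp n(x)\asymp\int_0^x\rho(y)^2dy,
\ee
and
\be\label{eq:cauchy}
\rho_{S(\cdot,y)}(x)\le C\rho(x)\rho(y)\int_y^{2x}\frac{dr}{\rho(r)^2},\qquad0<y\le x.
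\ee
\end{lemma}

\begin{proof}
The vectors $Y_0=(\phi_0,x\phi_0')$ and $Y=(S,x\partial_xS)$ solve the same system $Y'=\cB Y$, where $|\cB(x)|\le2/x+x|V(x)|$. So Gronwall's inequality gives the first claim.

Let $\mu=\max_{[x/2,x]}|\phi_0|$. The mean value theorem and the equation show that $|\phi_0'|\le(4+2M)\mu/x$ on $[x/2,x]$. Hence $\rho(x)\le C\mu$, and $|\phi_0|\ge\mu/2$ on a subinterval of length $x/C$. This proves the first part of \eqref{eq:doub}. The second follows from it by Fubini's theorem and the first claim.

Next write $Y=\beta Y_0+Z$ with $Z\perp Y_0$. Since $W(\phi_0,S)=\phi_0(y)$, we have $|Z(x)|\le x\rho(y)/\rho(x)$. Differentiating $Z\cdot Y_0=0$ gives $\beta'\rho^2=\cB Z\cdot Y_0+Z\cdot\cB Y_0$. As $|\beta(y)|\le y/\rho(y)$, we conclude that
\[
|Y(x)|\le\rho(x)\rho(y)\Big(\frac y{\rho(y)^2}+\frac x{\rho(x)^2}+2\int_y^x\frac{2+r^2|V(r)|}{\rho(r)^2}dr\Big).
\]
This implies \eqref{eq:cauchy}, because on every interval $[s,2s]$ we have $\rho\asymp\rho(s)$ and $\int_s^{2s}r^2|V|dr\le4Ms$.
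\end{proof}

\begin{lemma}\label{lem:low}
Suppose that $n/\rho^2$ is almost increasing. Then $H^D$ has purely discrete spectrum, and there is $\eps\in(0,1)$ such that, uniformly for $k>0$ and $kx\le\eps$,
\be\label{eq:low}
\psi(k,x)=c(k)\big(\phi_0(x)+\OO(k^2w(x))\big),\qquad|c(k)|\asymp\gamma(k).
\ee
\end{lemma}

\begin{proof}
Let $(\cT g)(x)=\int_0^xS(x,y)g(y)dy$, so that $\tau\cT g=-g$. By \eqref{eq:cauchy},
\[
\rho_{\cT g}(x)\le C\rho(x)\int_0^{2x}\frac1{\rho(r)^2}\int_0^{\min(r,x)}\rho(y)|g(y)|\,dy\,dr .
\]
The inner integral is at most $Cn(r)$ if $|g|\le\rho$ on $(0,x)$, and at most $x^2n(r)$ if $|g|\le w$ there. Our assumption and Lemma \ref{lem:zero} give $\rho(x)\int_0^{2x}n\rho^{-2}dr\le Cw(x)$. By induction there is $C_0\ge1$ with
\[
\rho_{\cT^j\phi_0}(x)\le C_0^jx^{2j-2}w(x),\qquad j\ge1 .
\]
Put $\eps=(2C_0)^{-1/2}$. For $|z|x^2\le\eps^2$ the series $\phi(z,\cdot)=\sum_{j\ge0}(-z)^j\cT^j\phi_0$ converges to a solution of $\tau\phi=z\phi$, and
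\be\label{eq:diff}
\rho_{\phi-\phi_0}(x)\le2C_0|z|w(x).
\ee
As $x\to0$ we have $w/\rho=xn/\rho^2\to0$ and $|W(\phi,\phi_0)|\le2C_0|z|n\to0$. So $\phi$ is a regular solution. Continued to all $x>0$ by the differential equation, it is entire in $z$. The Weyl function of $H^D$ is therefore meromorphic in $\C$, and the spectrum of $H^D$ is discrete.

Now let $z=k^2$ and $X=\eps/k$. By \eqref{eq:diff},
\[
W(\phi,\phi_0)(X)=k^2\int_0^X\phi\,\phi_0\,dx\ge k^2n(X)(1-C_0k^2X^2)=\tfrac12k^2n(X),
\]
whence $\rho_\phi(X)\ge\frac12k^2w(X)$. On the other hand, $X^2\rho(X)\le Cw(X)$ by \eqref{eq:doub}, so \eqref{eq:diff} gives $\rho_\phi(X)\le Ck^2w(X)$. Finally, $\rho_{\psi(k,\cdot)}(X)\asymp1$ by \eqref{eq:outer}, and $w(X)\asymp w(1/k)$ by Lemma \ref{lem:zero}. Thus $\psi=c(k)\phi$ with $|c(k)|\asymp\gamma(k)$.
\end{proof}

\begin{corollary}\label{cor:incr}
Suppose that $x^{-\alpha}\rho(x)$ is almost increasing for some $\alpha\ge0$. Then Lemma \ref{lem:low} applies, $\gamma(k)\asymp1/\rho(1/k)$, and $|\psi(k,x)|\le C\min(1,kx)^\alpha$ for all $k,x>0$.
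\end{corollary}

\begin{proof}
By \eqref{eq:doub} we have $n\asymp x\rho^2$ and $w\asymp x^2\rho$. For $kx\le\eps$, \eqref{eq:low} gives $|\psi(k,x)|\le C\rho(x)/\rho(1/k)\le C(kx)^\alpha$. For $kx\ge\eps$ use \eqref{eq:outer}.
\end{proof}

\section{Dispersive decay}\label{sec:disp}

By complex conjugation it is enough to treat $t>0$. We separate low and high energies at $k=t^{-1/2}$. Fix a smooth $\chi_0\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\chi(k)=\chi_0(k)-\chi_0(2k)$ and $\lam_j=2^jt^{-1/2}$. Under \eqref{hyp} we define
\begin{align*}
K_0(t,x,y)&=\frac2\pi\int_0^\infty\E^{-\I tk^2}\chi_0(k/\lam_0)\psi(k,x)\psi(k,y)dk,\\
K_j(t,x,y)&=\frac2\pi\int_0^\infty\E^{-\I tk^2}\chi(k/\lam_j)\psi(k,x)\psi(k,y)dk,\qquad j\ge1.
\end{align*}
In every application below, $\Theta$ is finite and $\sum_j|K_j|$ is bounded in $(x,y)$. By \eqref{eq:spec}, the partial sums of $\sum_jK_j$ are then the kernels of operators converging strongly to $\E^{-\I tH}P_c$. Hence $\sum_jK_j$ is the kernel of $\E^{-\I tH}P_c$.

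\subsection{The low energy part}

No oscillation is needed here. By \eqref{eq:Theta},
\be\label{eq:K0}
|K_0(t,x,y)|\le\frac2\pi\int_0^{2/\sqrt t}|\psi(k,x)\psi(k,y)|dk\le\Theta(2t^{-1/2}).
\ee
There is a converse, which does not require \eqref{hyp}.

\begin{lemma}\label{lem:conv}
For all $\lam>0$,
\be\label{eq:conv}
\Theta(\lam)\le\frac{\E}{2\sqrt\pi}\int_\R\E^{-s^2/4}\opn{\E^{-\I s\lam^{-2}H}P_c}\,ds .
\ee
\end{lemma}

\begin{proof}
By the spectral theorem,
\be\label{eq:gauss}
0\le\Pi_\lam\le\E\cdot\E^{-H^2/\lam^4}P_c=\frac{\E}{2\sqrt\pi}\int_\R\E^{-s^2/4}\E^{-\I s\lam^{-2}H}P_c\,ds .
\ee
It remains to note that $\Theta(\lam)$ is the supremum of $\langle g,\Pi_\lam g\rangle$ over $g\in L^1\cap L^2$ with $\|g\|_1\le1$.
\end{proof}

\subsection{The high energy part}

Our aim is the following estimate.

\begin{theorem}\label{thm:he}
Assume \eqref{hyp} and $N<\infty$, and let $0<\sigma<1$. Then
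\be\label{eq:Kj}
|K_j(t,x,y)|\le C(M,N,\sigma)\,t^{-1/2}\big(4^{-\sigma j}+\id_\cJ(j)\big)a_{\lam_j}(x)a_{\lam_j}(y),\qquad j\ge1.
\ee
Here $\cJ$ is the set of those $j$ for which $x+y$ or $|x-y|$ lies in $[t\lam_j/4,9t\lam_j]$. It has at most twelve elements.
\end{theorem}

We first separate the oscillating factors.

\begin{lemma}\label{lem:amp}
Under the assumptions of Theorem \ref{thm:he}, for all $x,y>0$,
\[
\chi(k)\psi(k,x)\psi(k,y)=\sum_{\pm,\pm}\E^{\I k(\pm x\pm y)}A_{\pm\pm}(k),
\]
where $\supp A_{\pm\pm}\subseteq[\frac12,2]$ and $\|A_{\pm\pm}\|_{\cW_\sigma}\le C(M,N,\sigma)a_1(x)a_1(y)$.
\end{lemma}

\begin{proof}
All constants depend only on $M$, $N$ and $\sigma$. Take $\delta$ from Lemma \ref{lem:inner} and let $\sigma'=(1+\sigma)/2$. A partition of unity splits $\chi$ into at most $C$ functions $\eta$ with $\|\eta\|_{C^2}\le C$, each supported in a set $\{k\in[\frac12,2]:|k^2-E_0|\le\delta/16\}$ with $E_0\in[\frac14,4]$. It suffices to treat one of them. Choose $\tilde\eta$ with $\|\tilde\eta\|_{C^2}\le C$ which equals $1$ on $\supp\eta$ and is supported in $\{k>0:|k^2-E_0|\le\delta/8\}$.

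By \eqref{eq:uest}, Cauchy's estimates and \eqref{eq:C2}, the functions $\tilde\eta(k)u(k^2,1)$ and $\tilde\eta(k)u'(k^2,1)$ have $\cW_1$ norm at most $C$. So by Lemma \ref{lem:jost} the localized Jost function
\[
F(k):=\tilde\eta(k)\big(f(k,1)u'(k^2,1)-f'(k,1)u(k^2,1)\big)
\]
satisfies $\|F\|_{\cW_{\sigma'}}\le C$. By \eqref{eq:phif} and \eqref{eq:upsi} we have $|F|\ge C^{-1}$ on $\supp\eta$, and
\[
\eta(k)\psi(k,x)\psi(k,y)=\frac{k^2\eta(k)}{|F(k)|^2}\,u(k^2,x)\,u(k^2,y).
\]
The first factor has $\cW_\sigma$ norm at most $C$ by Lemma \ref{lem:wiener}. On $\supp\eta$ we write
\[
u(k^2,x)=\begin{cases}
\E^{\I kx}\cdot\E^{-\I kx}\tilde\eta(k)u(k^2,x),&x<1,\\[1mm]
\frac{\tilde\eta(k)}{2\I k}\Big(\E^{\I kx}\,\overline{F(k)}h(k,x)-\E^{-\I kx}F(k)\overline{h(k,x)}\Big),&x\ge1.
\end{cases}
\]
The coefficients of $\E^{\pm\I kx}$ have $\cW_\sigma$ norm at most $Ca_1(x)$. For $x<1$ this follows from \eqref{eq:uest}, Cauchy's estimates and \eqref{eq:C2}, and for $x\ge1$ from Lemma \ref{lem:jost}. The same applies to $u(k^2,y)$, and we multiply out.
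\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:he}]
Substitute $k\mapsto\lam_jk$ and apply Lemma \ref{lem:amp} to the rescaled operator at the points $\lam_jx$ and $\lam_jy$. With $T=t\lam_j^2=4^j$ we get
\[
K_j(t,x,y)=\frac{2\lam_j}\pi\sum_{\pm,\pm}\int\E^{-\I Tk^2+\I k\lam_j(\pm x\pm y)}A_{\pm\pm}(k)dk,
\]
where $\|A_{\pm\pm}\|_{\cW_\sigma}\le Ca_{\lam_j}(x)a_{\lam_j}(y)$. Since $\lam_jT^{-1/2}=t^{-1/2}$, Lemma \ref{lem:vdC} gives \eqref{eq:Kj}. As $36<2^6$, each of $x+y$ and $|x-y|$ contributes at most six elements to $\cJ$.
\end{proof}

Together with \eqref{eq:K0}, Theorem \ref{thm:he} yields
\be\label{eq:master}
\opn{\E^{-\I tH}P_c}\le\Theta(2t^{-1/2})+C(M,N)\,t^{-1/2}\sup_{\lam\ge2/\sqrt t}\ \sup_{x>0}a_\lam(x)^2 .
\ee
It also yields a weighted estimate.

\begin{corollary}\label{cor:weight}
Assume \eqref{hyp} and $|\psi(k,x)|\le B\min(1,kx)^\alpha$ for all $k,x>0$, where $0\le\alpha<1$. Then
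\[
\big|[\E^{-\I tH}P_c](x,y)\big|\le C(M,B,\alpha)\,|t|^{-1/2}\min\big(1,xy/|t|\big)^\alpha .
\]
\end{corollary}

\begin{proof}
We have $N\le B^2$ and $a_\lam(x)\le C\min(1,\lam x)^\alpha$, so \eqref{eq:master} gives the bound $Ct^{-1/2}$. Next, $|K_0|\le Ct^{-1/2}(xy/t)^\alpha$ by \eqref{eq:K0}. Take $\sigma\in(\alpha,1)$ in \eqref{eq:Kj}. Since $a_{\lam_j}(x)a_{\lam_j}(y)\le C4^{\alpha j}(xy/t)^\alpha$, the terms containing $4^{-\sigma j}$ add up to at most $Ct^{-1/2}(xy/t)^\alpha$. Finally, $j\in\cJ$ implies $\lam_j\le8\max(x,y)/t$, and hence
\[
a_{\lam_j}(x)a_{\lam_j}(y)\le C\big(\lam_j\min(x,y)\big)^\alpha\le C(xy/t)^\alpha.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Lemma \ref{lem:conv} shows that (i) implies (ii). Conversely, assume (ii). Lemmas \ref{lem:hyp} and \ref{lem:N} give \eqref{hyp} and $N\le C(M,A)$, and \eqref{eq:Theta} gives $a_\lam(x)^2\le\max(1,2\pi A)$. So (i) follows from \eqref{eq:master}. Moreover, after rescaling, \eqref{eq:outer} and Lemma \ref{lem:inner} with $z=E_0=1$ show that $|\psi(k,x)|\le Ca_k(x)$. This gives (iv).

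Now let $H^D$ have discrete spectrum, so that \eqref{hyp} holds. Then (iv) implies (ii) by \eqref{eq:Theta}. Conditions (ii) and (iii) are equivalent because $\Pi_\lam\le\E\cdot\E^{-H/\lam^2}P_c$ and $\E^{-tH}P_c=\int_0^\infty t\E^{-ts}\Pi_{\sqrt s}\,ds$. By Corollary \ref{cor:incr}, (v) implies (iv).

It remains to derive (v) from (ii) under the additional assumptions. Writing $P_c=\Pi_\lam+\sum_{j\ge1}(\Pi_{2^j\lam}-\Pi_{2^{j-1}\lam})$, we obtain
\be\label{eq:GN}
\|P_cg\|_\infty\le C\big(\lam^{1/2}\|g\|+\lam^{-3/2}\|Hg\|\big),\qquad\lam>0,
\ee
for $g$ in the domain of $H$. Those $g$ in the domain which have compact support in $\R_+$ are bounded and form a dense subspace of $L^2$. The finite rank projection $1-P_c$ maps this subspace onto its whole range, and by \eqref{eq:GN} it maps it into $L^\infty$. Since $H$ is invertible on this range, $\|(1-P_c)g\|_\infty\le C\min(\|g\|,\|Hg\|)$ for all $g$ in the domain. So \eqref{eq:GN} holds with $\|g\|_\infty$ on the left.

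Apply this to $g(x)=\chi_0(x/R)\phi_0(x)$. We have $\|g\|\le\sqrt{2R}\|g\|_\infty<\infty$, and $\|Hg\|\le CR^{-3/2}\rho(R)$ by Lemma \ref{lem:zero}. Choosing $\lam R$ to be a small constant, we find $\sup_{x\le R}|\phi_0(x)|\le C\rho(R)$. By \eqref{eq:doub} this gives $\rho(x)\le C\rho(R)$ for $x\le R$, which is (v).
\end{proof}

For $V$ as in \eqref{Schr}, the substitution $u(x)=\sqrt x\,v(s)$, $s=\log x$, transforms $\tau u=k^2u$ into
\be\label{eq:liou}
v''=\big(\nu^2+U(s)-k^2\E^{2s}\big)v,\qquad\nu=l+\tfrac12,\quad U(s)=\E^{2s}q(\E^s).
\ee
Note that $\rho_u(x)\asymp\sqrt x(|v|+|v'|)$ and $|U|ds=x|q|dx$. For $k=0$ we use the classical asymptotics obtained by Volterra iteration (see \cite[Sect.~XI.9]{hart}). They hold at each of the two ends $s\to\pm\infty$.
\begin{itemize}
\item If $\nu>0$ and $U\in L^1$, there are two solutions with $v\sim\E^{\pm\nu s}$ and $v'\sim\pm\nu\E^{\pm\nu s}$.
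\item If $\nu=0$ and $(1+|s|)U\in L^1$, there is a solution with $v\to1$, $sv'\to0$, and one with $v\sim s$, $v'\to1$.
\end{itemize}
For the Friedrichs realization, $\phi_0$ is the principal solution at $x=0$ (see \cite{NZ}). In both cases this is the solution with $\phi_0(x)\sim x^{l+1}$.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Condition \eqref{eq:Q} gives $M\le\frac12+Q$. Fix $k>0$ and put $s_0=-\log k$. On $(-\infty,s_0]$ we have $|U-k^2\E^{2s}|\le\frac14+U_1$, where $U_1\ge0$ has integral at most $Q+\frac12$. For a real solution of \eqref{eq:liou} with $\nu=0$, the function $\Lambda=\frac12|v|+|v'|$ therefore satisfies
\[
|\Lambda'|\le\tfrac12|v'|+(\tfrac14+U_1)|v|\le(\tfrac12+2U_1)\Lambda\quad\text{a.e.}
\]
Hence $\E^{s/2}\Lambda(s)\le\E^{2Q+1}\E^{s_0/2}\Lambda(s_0)$ for $s\le s_0$. This means that $|u(x)|\le C(Q)\rho_u(1/k)$ for $x\le1/k$ and every real solution of $\tau u=k^2u$. In particular, $0$ is a limit circle endpoint, so $H^D$ has discrete spectrum. Together with \eqref{eq:outer} we also get $|\psi|\le C(Q)$. Corollary \ref{cor:weight} with $\alpha=0$ proves the first claim.

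Under the assumptions of the second claim, $x^{-1/2}\rho(x)\asymp1$ on $(0,1]$, while on $[1,\infty)$ this function is comparable either to $1$ or to $1+\log x$. In both cases it is almost increasing. Now apply Corollaries \ref{cor:incr} and \ref{cor:weight} with $\alpha=\frac12$.
\end{proof}

For Theorem \ref{thm:all} we also have to treat decaying zero energy solutions.

\begin{lemma}\label{lem:exc}
Suppose that $\rho(x)\asymp\min(x^\kappa,x^{-\mu})$ with $\kappa,\mu>0$. If $\mu\ge1$, then \eqref{full} holds. If $\mu<1$, then $\opn{\E^{-\I tH}P_c}$ is $\OO(\omega_\mu(t))$ but not $o(\omega_\mu(t))$ as $t\to\infty$.
\end{lemma}

\begin{proof}
On $(0,1]$ we have $n/\rho^2\asymp x$ and $w\asymp x^{\kappa+2}$. On $[1,\infty)$ we have $n/\rho^2\asymp x^{2\mu}n$ and $w\asymp x^{\mu+1}n$. So both functions are almost increasing, and Lemma \ref{lem:low} and \eqref{eq:outer} give
\[
|\psi(k,x)|\le C\big(1+\gamma(k)\rho(x)\id_{(0,1]}(kx)\big).
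\]
By \eqref{eq:doub}, $k\gamma(k)^2n(1/k)=\rho(1/k)^2/(kn(1/k))\le C$, and hence $N<\infty$. For $k\ge\frac12$ we have $\gamma(k)\asymp k^\kappa$, so $|\psi|\le C$. For $k\le\frac12$ we have $|\psi|\le C(1+\gamma(k))$, where
\[
\gamma(k)\asymp\frac{k^{\mu-1}}{n(1/k)}\asymp
\begin{cases}k^{-\mu},&\mu<\frac12,\\ k^{-1/2}|\log k|^{-1},&\mu=\frac12,\\ k^{\mu-1},&\mu>\frac12.\end{cases}
\]
If $\mu\ge1$, then $\psi$ is bounded and Corollary \ref{cor:weight} applies.

Let $\mu<1$ and fix $x_0$ with $\phi_0(x_0)\ne0$. By \eqref{eq:low}, $|\psi(k,x_0)|\asymp\gamma(k)$ for small $k$. Therefore
\be\label{eq:Thetaexc}
\Theta(\lam)\asymp\int_0^\lam\gamma(k)^2dk\asymp\omega_\mu(\lam^{-2}),\qquad\lam\to0 .
\ee
For $t\ge4$ the last term in \eqref{eq:master} is at most $Ct^{-1/2}\gamma(t^{-1/2})^2\le C\omega_\mu(t)$. This proves the upper bound. For $t\le4$, \eqref{eq:master} gives the bound $Ct^{-1/2}$.

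Suppose the norm were $o(\omega_\mu(t))$. For each fixed $T$, the range $|s|\le T\lam^2$ contributes $\OO(\lam^2)$ to \eqref{eq:conv}. Moreover, $\int_{2\lam^2}^\infty\E^{-s^2/4}\omega_\mu(s\lam^{-2})ds\le C\omega_\mu(\lam^{-2})$ for small $\lam$. Taking $T$ large, we would get $\Theta(\lam)=o(\omega_\mu(\lam^{-2}))$, contrary to \eqref{eq:Thetaexc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We have $\rho\asymp x^{l+1}$ on $(0,1]$. On $[1,\infty)$ we have $\rho\asymp x^{-l}$ if zero is exceptional, and $\rho\asymp x^{l+1}$ otherwise. If zero is not exceptional, or if $l\le0$, then $\rho$ is almost increasing, and Corollaries \ref{cor:incr} and \ref{cor:weight} give \eqref{full}. In the remaining cases apply Lemma \ref{lem:exc} with $\kappa=l+1$ and $\mu=l$, and note that $t^{-1/2}=o(\omega_l(t))$ for $0<l<1$.
\end{proof}

\subsection{Sharpness}

In the first two examples $l=-\frac12$ and $H$ is the Friedrichs realization. We prescribe $\phi_0(x)=\sqrt x\,v(\log x)$ with a smooth $v>0$ which equals $1$ for $s\le0$, and we define $q$ by $U=v''/v$. Then $q$ is smooth and vanishes on $(0,1]$.

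\begin{example}[The constant $\frac14$]\label{ex:1}
Let $\frac12<\beta<1$. Take $v'/v=g$, where $g$ decreases smoothly from $0$ to $-\beta$ on a finite interval, is constant afterwards, and satisfies $|g'|\le\beta^2$. Then $U=g'+g^2$, so $|q(x)|\le\beta^2/x^2$ for all $x$. On the other hand, $\rho\asymp\min(x^{1/2},x^{1/2-\beta})$. By Lemma \ref{lem:exc} the exact decay rate is $t^{\beta-1}$, and \eqref{full} fails. Here $\beta^2$ can be arbitrarily close to $\frac14$.
\end{example}

\begin{example}[The logarithm in \eqref{eq:2d}]\label{ex:2}
Take $v(s)=1/s$ for $s\ge2$. Then $q(x)=2/(x\log x)^2$ for large $x$, so $x(1+|\log x|)^\theta q\in L^1$ for every $\theta<1$. Since $\rho\asymp\sqrt x/\log(\E+x)$, Corollary \ref{cor:incr} and \eqref{eq:low} give $\int_0^\lam\psi(k,1)^2dk\asymp\lam^2\log^2\lam$ for small $\lam$. If \eqref{eq:2d} held, testing \eqref{eq:gauss} with functions concentrating at $x=1$ would bound this integral by
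\[
C\int_0^\infty\E^{-s^2/4}\min(\lam s^{-1/2},\lam^2s^{-1})ds\le C\lam^2|\log\lam| .
\]
So \eqref{eq:2d} fails.
\end{example}

\begin{example}[Condition \eqref{eq:M}]\label{ex:3}
Let $0\le\Omega(x)\le\sqrt x$ with $\Omega(x)\to\infty$ as $x\to\infty$. For $l,j\in\N$ choose pairwise disjoint intervals $[r_{l,j}/j,jr_{l,j}]\subset(1,\infty)$ on which $\Omega\ge l(l+1)$. Put $V(x)=l(l+1)/x^2$ on these intervals and $V=0$ elsewhere. Then $0\le V\le\Omega/x^2$ and $V\in L^1$. The Dirichlet realization $H$ has $P_c=1$. It satisfies (ii), because $\|g\|_\infty^2\le2\|g\|\|g'\|\le2\|g\|\|H^{1/2}g\|$.

Suppose that \eqref{full} held for large $t$, and fix $l$. The operators with potentials $r_{l,j}^2V(r_{l,j}x)$ converge to $H_l=-d^2/dx^2+l(l+1)/x^2$ on the core $C_c^\infty(\R_+)$ as $j\to\infty$, and hence in the strong resolvent sense. Taking $t=r_{l,j}^2$, we get $\opn{\E^{-\I H_l}}\le C$ with $C$ independent of $l$. But the kernel of $\E^{-\I H_l}$ has modulus $\frac12\sqrt{xy}\,|J_\nu(xy/2)|$ with $\nu=l+\frac12$ (see \cite{kotr}), and $\sqrt\nu J_\nu(\nu)\asymp\nu^{1/6}$ as $\nu\to\infty$ by \cite[\S10.19(iii)]{dlmf}. This is a contradiction.
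\end{example}

\appendix

\section{Weighted Wiener algebras and the van der Corput lemma}\label{sec:app}

For $0\le\sigma\le1$ let $\cW_\sigma$ consist of the functions $A(k)=\int_\R\E^{\I kp}d\mu(p)$, with $\mu$ a complex measure, for which
\[
\|A\|_{\cW_\sigma}:=\int_\R(1+|p|)^\sigma d|\mu|(p)<\infty .
\]
This is a Banach algebra, and complex conjugation is an isometry of it. The Cauchy--Schwarz inequality and Plancherel's theorem give
\be\label{eq:C2}
\|A\|_{\cW_\sigma}\le C\|A\|_{C^2}\qquad\text{if }\supp A\subseteq[\tfrac14,4].
\ee

The first lemma is a quantitative form of Wiener's lemma. Its proof follows Newman \cite{new}.

\begin{lemma}\label{lem:wiener}
Let $0\le\sigma<\sigma'\le1$, and let $\eta\in C^2(\R)$ be supported in $[\frac14,4]$. If $\|A\|_{\cW_{\sigma'}}\le B$ and $|A|\ge1/B$ on $\supp\eta$, then $\|\eta/A\|_{\cW_\sigma}\le C(B,\sigma,\sigma')\|\eta\|_{C^2}$.
\end{lemma}

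\begin{proof}
Write $A=A_1+A_2$ by restricting the measure to $|p|\le R$ and to $|p|>R$. Choose $R=R(B,\sigma,\sigma')\ge1$ such that $\|A_2\|_{\cW_\sigma}\le BR^{\sigma-\sigma'}\le\frac1{3B}$. Then $|A_1|\ge\frac2{3B}$ on $\supp\eta$ and $\|A_1\|_{C^2}\le CBR^2$. By \eqref{eq:C2},
\[
\|\eta A_1^{-j-1}\|_{\cW_\sigma}\le C(B,R)(j+1)^2(3B/2)^j\|\eta\|_{C^2}.
\]
Hence $\eta/A=\sum_{j\ge0}\eta A_1^{-j-1}(-A_2)^j$ converges in $\cW_\sigma$, with the required bound.
\end{proof}

\begin{lemma}\label{lem:vdC}
Let $A\in\cW_\sigma$ be supported in $[\frac12,2]$. Then for $T\ge1$ and $\xi\in\R$,
\[
\Big|\int\E^{-\I Tk^2+\I k\xi}A(k)dk\Big|\le CT^{-1/2}\big(T^{-\sigma}+\id_{[T/4,9T]}(\xi)\big)\|A\|_{\cW_\sigma}.
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty((\frac14,4))$ with $\zeta=1$ on $[\frac12,2]$. The integral equals $\int I(\xi+p)d\mu(p)$, where $I(r)=\int\E^{-\I Tk^2+\I kr}\zeta(k)dk$. The classical van der Corput lemma \cite[p.~334]{St} gives $|I(r)|\le CT^{-1/2}$ for all $r$. This settles the case $\xi\in[T/4,9T]$.

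Otherwise, for $|p|\le T/8$ we have $|\xi+p-2Tk|\ge T/8$ on $\supp\zeta$, and two integrations by parts give $|I(\xi+p)|\le CT^{-2}$. The remaining set $\{|p|>T/8\}$ has $|\mu|$-measure at most $(T/8)^{-\sigma}\|A\|_{\cW_\sigma}$.
\end{proof}

\end{document}
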